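# Murphy's law for moduli spaces of $G$-constellations over $\mathbb A^3$ and $\mathbb A^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finite subgroups $G$ of $\mathrm{GL}(2,\mathbb C)$ or $\mathrm{SL}(3,\mathbb C)$, the moduli space $\mathcal M_C$ of stable $G$-constellations is smooth for every chamber $C$. We prove that, one dimension higher, every singularity defined over $\mathbb Q$ occurs, up to a smooth factor and including its nilpotent structure. More precisely, every affine scheme of finite type over $\mathbb Q$ is, over $\mathbb C$, the image of a smooth morphism from an open subscheme of some $\mathcal M_C$. One series of groups suffices: the complex reflection groups $G(m,m/4,3)$, regarded as subgroups of $\mathrm{GL}(3,\mathbb C)$ or of $\mathrm{SL}(4,\mathbb C)$.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Arc diagrams. 4. The graded modules of an arc diagram. 5. The construction of the $G$-constellations. 6. The chamber. 7. The four-dimensional case.

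## 1. Introduction

Given a finite subgroup $G\subset \mathrm{GL}(n,\mathbb C)$, a $G$-constellation is a $G$-equivariant coherent sheaf on $\mathbb A^n$ whose global sections form the regular representation. Each chamber $C$ of generic stability conditions gives a fine moduli space of $G$-constellations and a projective morphism
$$\mathcal M_C\longrightarrow \mathbb A^n/G .$$
These spaces are the main modular candidates for resolutions of quotient singularities.

In low dimension they are indeed resolutions. For $G\subset\mathrm{SL}(3,\mathbb C)$, every $\mathcal M_C$ is a crepant resolution, by Bridgeland, King and Reid [1] and Craw and Ishii [3]. Conversely, every projective crepant resolution is of this form: see [3] for abelian groups and Yamagishi [17] in general. For $G\subset \mathrm{GL}(2,\mathbb C)$, Ishii [8] showed that every $\mathcal M_C$ is a resolution. For cyclic subgroups of $\mathrm{SL}(2,\mathbb C)$, Graffeo [6] described all the chambers, their toric constellations and their tautological bundles by diagrams of boxes.

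Beyond this range some pathologies are known. Craw, Maclagan and Thomas [4] found an abelian subgroup of $\mathrm{GL}(3,\mathbb C)$ with a reducible moduli space. They also found one in $\mathrm{GL}(6,\mathbb C)$ for which Nakamura's $G$-Hilbert scheme [13] is not normal. In the abelian case, however, the defining equations are binomial, and this limits what can happen. For instance, all the reduced components are rational [5].

In this paper I show that for general groups there is no such limit, and that this happens in the first dimension not covered by the smoothness theorems. For $m$ divisible by $12$, let
$$G_m=G(m,m/4,3)\subset \mathrm{GL}(3,\mathbb C)$$
be the group of monomial matrices whose non-zero entries are $m$-th roots of unity and whose determinant is a fourth root of unity. The first result concerns dimension three.

**Theorem 6.2.** *Let $S$ be an affine scheme of finite type over $\mathbb Q$. For every sufficiently large $m$ divisible by $12$, there are a chamber $C$ for $G_m\subset\mathrm{GL}(3,\mathbb C)$, an open subscheme $U\subset\mathcal M_C$ and a smooth surjective morphism $U\to S_{\mathbb C}$.*

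The second concerns the Gorenstein case.

**Theorem 7.2.** *The same statement holds for $G_m$ embedded in $\mathrm{SL}(4,\mathbb C)$ by $g\mapsto \mathrm{diag}(g,\det g^{-1})$.*

Together with the smoothness theorems, these results determine exactly when Murphy's law, in the sense of Vakil [16], holds.

**Corollary 7.3.** *Fix $n$. The spaces $\mathcal M_C$ of the finite subgroups of $\mathrm{GL}(n,\mathbb C)$ satisfy Murphy's law if $n\ge3$, and are all smooth otherwise. Those of the finite subgroups of $\mathrm{SL}(n,\mathbb C)$ satisfy Murphy's law if $n\geq 4$, and are all smooth otherwise.*

As in [16], the starting point is Mnëv's universality theorem. The encoding of incidences of points and lines in multigraded modules goes back to Payne [14]. The closest earlier result is due to Schmiermann [15], who proved Murphy's law for the torus fixed loci of Quot schemes of points of $\mathbb A^d$, for $d\ge4$ and rank at least $3$.

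Three difficulties remain. First, with only three variables, our configurations have to be drawn in a plane, and edges must be able to cross. I produce crossings along the mirror of a reflection of $G_m$, by reading an involution of $\mathbb C^3$ as a point together with a line. Involutions were used to encode arrangements by Kapovich and Millson [10].

Second, a constellation must contain every irreducible representation with a prescribed multiplicity. I fill the unused multiplicities with a general module concentrated in two consecutive degrees, which contributes only smooth parameters. This is in the spirit of Iarrobino and Emsalem [7] and of Jelisiejew [9].

Third, the result must be stable. The leading term of the stability condition is a sum of differences along arrows, like the favorite conditions of [6].

Section 2 fixes the notation. Sections 3 and 4 turn the scheme $S$ into a diagram and then into a family of graded modules. Section 5 completes these modules to constellations, and Section 6 finds the chamber. The last section passes to $\mathrm{SL}(4,\mathbb C)$.

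## 2. Preliminaries

We work over $\mathbb C$ and identify a coherent sheaf on $\mathbb A^n$ with its module of global sections. Submodules of equivariant modules are always equivariant.

**Definition 2.1** ([3]). A *$G$-constellation* is a $G$-equivariant $\mathbb C[x_1,\dots,x_n]$-module $F$ isomorphic to $\mathbb C[G]$ as a representation. Put
$$\Theta=\{\theta\in\mathrm{Hom}_{\mathbb Z}(R(G),\mathbb Q)\mid\theta(\mathbb C[G])=0\}.$$
For $\theta\in\Theta$, the constellation $F$ is *$\theta$-stable* if $\theta(E)>0$ for every submodule $0\ne E\subsetneq F$.

The generic parameters, for which semistability implies stability, are dense in $\Theta$ and form finitely many chambers. A chamber $C$ has a fine moduli scheme $\mathcal M_C$, and the stack of $C$-stable constellations is a $\mathbb G_m$-gerbe over it [3, 11]. Throughout, $\mathcal M_C$ is the whole moduli scheme.

**Definition 2.2.** A collection of complex schemes satisfies *Murphy's law* if, for every scheme $S$ of finite type over $\mathbb Q$ and every $p\in S(\mathbb C)$, some member has a point with completed local ring $\widehat{\mathcal O}_{S_{\mathbb C},p}[[t_1,\dots,t_k]]$ for some $k$.

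Fix $W=\mathbb C^3$. We use the following form of Mnëv's theorem.

**Theorem 2.3** ([12, Théorème I.14]; see also [2, Theorem 5.3]). *Let $S$ be an affine scheme of finite type over $\mathbb Z$. There is a matroid of rank three whose scheme of realizations by distinct points of $\mathbb P^2$ is a $\mathrm{PGL}_3$-torsor over an open subscheme of $S\times\mathbb A^k$, for some $k$, which surjects onto $S$.*

**Remark 2.4.** Let $\Gamma$ be a finite bipartite graph, with vertices called points and lines. Let $I(\Gamma)$ be the scheme of assignments of points and lines of $\mathbb P(W)$ to these vertices such that every edge is an incidence.

Given $S$ affine of finite type over $\mathbb Q$, apply Theorem 2.3 to a model of $S$ over $\mathbb Z$, and add the line through each collinear triple. We obtain a graph $\Gamma$ and a $\mathrm{GL}(W)$-stable open subscheme of $I(\Gamma)$ with an invariant, smooth and surjective morphism to $S_{\mathbb C}$.

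**Remark 2.5.** Let $\mathcal E'\to\mathcal E\to\mathcal E''$ be a complex of vector bundles on an arbitrary scheme. Exactness on fibres is an open condition. Where it holds, the complex is exact and both images are subbundles. Indeed, one splits off an invertible minor of maximal size of the first map, and the second map is then injective on the fibres of the complement.

## 3. Arc diagrams

In this section we replace $I(\Gamma)$ by a scheme attached to a planar picture.

By an *involution* we mean an element $\sigma\in \mathrm{GL}(W)$ conjugate to $\mathrm{diag}(1,-1,-1)$. Its eigenspaces identify it with a pair $(p,\ell)$, consisting of a point and a line of $\mathbb P(W)$ with $p\notin\ell$.

**Definition 3.1.** An *arc diagram* $D$ consists of:

- finitely many disjoint segments of the horizontal axis of $\mathbb R^2$, called *nodes*;
- finitely many disjoint arcs, each in the upper or in the lower half-plane, which meet the axis only at their endpoints, these being interior points of nodes;
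- a sign $\varepsilon=\pm$ at each endpoint of each arc.

The scheme $\mathrm{Real}(D)$ parametrizes an involution $\sigma_a=(p_a,\ell_a)$ for each node $a$, a point $[v]\in\mathbb P(W)$ for each lower arc, and a line $[\xi]\in\mathbb P(W^*)$ for each upper arc. An endpoint of sign $\varepsilon$ on the node $a$ imposes the equation
$$\sigma_av=\varepsilon v,\qquad\text{respectively}\qquad \xi\sigma_a=\varepsilon\xi .$$

Thus, for a lower arc, $+$ says that its point is $p_a$, and $-$ says that its point lies on $\ell_a$. For an upper arc, $+$ says that its line is $\ell_a$, and $-$ says that its line passes through $p_a$.

**Proposition 3.2.** *For every affine scheme $S$ of finite type over $\mathbb Q$, there is an arc diagram $D$ such that a $\mathrm{GL}(W)$-stable open subscheme of $\mathrm{Real}(D)$ has an invariant, smooth and surjective morphism to $S_{\mathbb C}$.*

*Proof.* By Remark 2.4, it is enough to find an equivariant smooth surjection onto a given $I(\Gamma)$.

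Call *pattern* a finite graph embedded in the plane, in which each vertex $a$ carries an involution $(p_a,\ell_a)$ and each edge $ab$ imposes one of the conditions
$$\mathrm P:\ p_a=p_b,\qquad \mathrm L:\ \ell_a=\ell_b,\qquad \mathrm I:\ p_a\in\ell_b .$$
If only one of $p_a,\ell_a$ occurs in the conditions, the other is a free parameter in an affine plane.

STEP 1. We construct a pattern. Replace each edge $e=(p,\ell)$ of $\Gamma$ by new lines $n_e,n'_e,\ell_e$ and new points $q_e,q'_e,p_e$, subject to
$$p,p_e\in n_e\cap n_e',\qquad q_e,q_e'\in \ell\cap\ell_e,\qquad p_e\in\ell_e .$$
On the open set where $n_e\ne n_e'$ and $q_e\neq q'_e$, these conditions imply scheme-theoretically that $p_e=p$ and $\ell_e=\ell$. They therefore amount to $p\in\ell$, together with the choice of two lines through $p$ and two points on $\ell$.

To draw this, take a square array with one row and one column for each edge $e$. Make the columns with the same $p$ consecutive, and put a vertex for $p$ above them. Make the rows with the same $\ell$ consecutive, and put a vertex for $\ell$ to their left.

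Draw $n_e,n'_e$ as vertical segments from the top of column $e$ to the top of the square $(e,e)$. Draw $q_e,q'_e$ as horizontal segments from the left of row $e$ to the left side of that square. Put vertices for $p_e$ and $\ell_e$ inside the square.

Now put a vertex at every end and at every crossing of these segments. Give type L to the vertical pieces and type P to the horizontal ones. The incidences displayed above are edges of type I, and they can be added without further crossings.

At a crossing, one vertex carries both a point $q$ and a line $n$. This imposes only the open condition $q\notin n$. Over any point of $I(\Gamma)$ all these conditions can be met: choose the $q$'s different from the given points, and then choose the $n$'s to avoid the $q$'s. Hence an open subscheme of the realizations of the pattern is smooth and surjective over $I(\Gamma)$.

STEP 2. After a homeomorphism of the plane, all vertices lie on the horizontal axis and each edge meets the axis in finitely many other points. Subdivide the edges at these points. An edge of type P or L becomes two edges of the same type, and $p_a\in\ell_b$ becomes $p_a=p_c$ and $p_c\in\ell_b$. Each subdivision adds a free parameter in an affine plane. Now every edge lies in one half-plane.

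STEP 3. Replace the edges $ab$ by arcs as follows, listing first the sign at $a$.

| | lower half-plane | upper half-plane |
|---|---|---|
| P | one arc $(+,+)$ | two parallel arcs $(-,-)$ |
| L | two parallel arcs $(-,-)$ | one arc $(+,+)$ |
| I | one arc $(+,-)$ | one arc $(-,+)$ |

Stretch the vertices to segments, so that all endpoints become distinct. A single arc imposes exactly the old condition. For two parallel arcs, restrict to the open set where their two points, or lines, are distinct. There they impose the old condition, and they add the choice of two distinct points of a projective line. This is again smooth and surjective. ∎

## 4. The graded modules of an arc diagram

We now realize $\mathrm{Real}(D)$ by $\mathbb Z^3$-graded modules over $\mathbb C[X,Y,B]$ which are equivariant for the reflection $s$ exchanging $X$ and $Y$ and fixing $B$.

### 4.1. Boxes

The *box* $(a,b;l)$ is the degree of the Laurent monomial $X^aY^bB^{l-a-b}$. We call $(a,b)$ its *column* and $l$ its *level*. Each variable raises the level by one. Moreover, $X$ increases $a$, $Y$ increases $b$, and $B$ preserves the column. The reflection $s$ exchanges $a$ and $b$.

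Fold the lower half-plane of $D$ onto the upper one, remembering which arcs are lower. Place the picture in the triangle $-R\le b\le a\le R$, with the axis along the diagonal $a=b$. For $R\ge 6$ large enough, we can arrange the following.

- Each arc is a path of columns with steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. Its endpoints are diagonal, and its other columns satisfy $a-b\ge2$.
- One diagonal column between any two consecutive nodes is chosen and called a *slit*.
- Arcs and slits are at distance at least $5$ from the boundary of $[-R,R]^2$. Each arc is at distance at least $5$ from the slits and from the other arcs of the same kind.

**Definition 4.1.** The graded vector space $N_D$ has the following non-zero boxes, together with their images under $s$.

- The *sheet* consists of the boxes $(a,b;l)$ with $|a|,|b|\le R$ and $l\in\{-1,0,1\}$, except for the box of level $1$ in each slit. These boxes have dimension $3$.
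- For each column $(a,b)$ of an upper arc, the boxes $(a,b;3)$, $(a,b;2)$, $(a-1,b;2)$, $(a,b-1;2)$ have dimension $1$.
- For each column $(a,b)$ of a lower arc, the boxes $(a,b;-3)$, $(a,b;-2)$, $(a+1,b;-2)$, $(a,b+1;-2)$ have dimension $1$.

On a diagonal box of the sheet, $s$ has eigenvalues $(1,-1,-1)$. On the two diagonal boxes contributed by an endpoint of an arc, $s$ is the sign of that endpoint.

Let $\mathfrak N_D$ be the stack of $s$-equivariant graded $\mathbb C[X,Y,B]$-modules with underlying space $N_D$ in which $X$, $Y$ and $B$ have maximal rank on every box.

### 4.2. The moduli

**Proposition 4.2.** *There is an isomorphism $\mathfrak N_D\cong[\mathrm{Real}(D)/\mathrm{GL}(W)]$.*

*Proof.* The argument works over any base. By equivariance, a module is determined by its arrows in the half $a\ge b$. They are subject to three conditions:

1. the squares contained in this half commute;
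2. $B$ commutes with $s$ on diagonal boxes;
3. $YX$ commutes with $s$ on diagonal boxes.

The last condition is the relation $XY=YX$ there, because $XY=sYXs$.

On the sheet all arrows are isomorphisms. Use $B$ to identify the boxes of each column. The squares involving $B$ say that all arrows between two adjacent columns agree. We are left with a commutative diagram of isomorphisms on the grid $-R\le b\le a\le R$. Every unit square of this grid imposes its relation, since its top corner is not diagonal. The grid is simply connected, so we may identify all its spaces with $W$, and all its arrows with the identity, uniquely up to $\mathrm{GL}(W)$.

By (2), $s$ gives one involution of $W$ for each diagonal column. By (3), the involutions of $(a-1,a-1)$ and $(a,a)$ agree, unless $(a,a)$ is a slit, in which case there is no condition. So we get one free involution for each node.

Consider an upper arc. Each of its boxes of level $2$ with $a>b$ receives three surjections from $W$. The squares starting at level $0$ say that they agree. The squares starting at level $1$ then identify a box of level $3$, and its neighbours of level $2$ in our half, with one and the same quotient of $W$. Consecutive columns of the arc share a box of level $2$. Hence the entire arc is a single one-dimensional quotient $\xi$ of $W$.

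At an endpoint $(a,a)$, the box $(a,a;2)$ receives the arrows $Y$ and $B$ from our half, and they agree by (1). Conditions (2) and (3) at this endpoint all reduce to $\xi\sigma=\varepsilon\xi$, where $\sigma$ is the involution of the node.

Dually, a lower arc is a one-dimensional subspace $\mathbb Cv\subset W$ with $\sigma v=\varepsilon v$ at each endpoint.

We have now used every square whose first and last boxes are non-zero. In each of them both middle boxes are non-zero, by Definition 4.1. Thus, conversely, every point of $\mathrm{Real}(D)$ defines a module. ∎

**Remark 4.3.** Let $N\in\mathfrak N_D$. An arrow between non-zero boxes is injective if its source has level at most $0$, and surjective if its source has level at least $-1$. In particular, $N$ is generated in levels $-3,-2,-1$. Inspecting a column, we also get, for every box $\chi$,
$$d_\chi:=\dim N_\chi+\dim\ker(B\colon N_{\chi-B}\to N_\chi)\le3. \tag{4.1}$$

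## 5. The construction of the $G$-constellations

### 5.1. The action of $G$

Write $G=G_m=A\rtimes S_3$, with $A$ the diagonal subgroup, and let $x,y,z$ be the coordinates of $\mathbb A^3$. The characters of $A$, which we call *weights*, form the group
$$\widehat A=\mathbb Z^3/\big(m\mathbb Z^3+\mathbb Z(4,4,4)\big).$$
We denote a monomial and its weight by the same letter.

A weight has a degree in $\mathbb Z/12\mathbb Z$, and so it is even or odd. The even weights of a given degree form a *layer*, and there are six layers. In a $G$-constellation $F$, each weight space $F_\chi$ has dimension $6$. Let $s\in S_3$ exchange $x$ and $y$. If $s$ fixes $\chi$, both eigenspaces of $s$ on $F_\chi$ have dimension $3$.

The *distance* between two weights is the minimum of $\max_{i,j}|v_i-v_j|$ over the representatives $v\in\mathbb Z^3$ of their difference. Each of $x,y,z$ moves a weight by distance $1$.

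Put $r=8R+20$. Choose an even $h\ge r+20$, and let $m$ be sufficiently large with respect to $h$. Let $\chi_0$ be the weight of $z^h$. Let $\Omega(t)$ be the set of weights at distance at most $t$ from $\chi_0$, and put $\Omega=\Omega(r+10)$. Then $\Omega$ is stable under $s$, and it is well separated from its two other translates under $S_3$. Equivariant data on the three translates are therefore the same as $s$-equivariant data on $\Omega$.

A weight is *far* if it lies in no translate of $\Omega(r)$. Put
$$X=x/z,\qquad Y=y/z,\qquad B=z^2,$$
and identify the box $(a,b;l)$ with the even weight $\chi_0+aX+bY+(l-a-b)B$. The boxes with $|a|,|b|\le R$ and $-3\le l\le4$ lie in $\Omega(r-10)$.

Inside $\Omega$, the only identifications between boxes come from
$$(4,4,4)=4X+4Y+6B,$$
which has level $14$. Thus levels are defined modulo $14$ on $\Omega$, and the boxes just listed are distinct weights. No new arrows appear between the boxes of $N_D$, so we may regard the modules in $\mathfrak N_D$ as graded by $\widehat A$.

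### 5.2. Local equations

The *even part* of a constellation is the collection of the maps $x,y,z$ on its even weight spaces. We consider three open conditions on it.

- **(A1)** The map $z$ is invertible on $F_\chi$ for even $\chi\in\Omega$. The maps $x,y,z$ are invertible on $F_\chi$ for even far $\chi$.
- **(A2)** For odd far $\chi$, the following map is invertible:
$$F_{\chi+x}\oplus F_{\chi+y}\oplus F_{\chi+z}\to F_{\chi+x+y}\oplus F_{\chi+y+z}\oplus F_{\chi+z+x},$$
$$(u,v,t)\mapsto(yu-xv,\ zv-yt,\ xt-zu).$$
- **(A3)** For each layer, the local system of rank $6$ formed by the maps $x,y,z$ on its far weights is irreducible.

The graph in (A3) is connected, since the far weights of a layer form a triangular lattice on a torus with three small hexagons removed.

Assume (A1), and let $M$ be the sum of the $F_\chi$ for even $\chi\in\Omega$. We have operators $X=z^{-1}x$, $Y=z^{-1}y$ and $B=z^2$. They, and the identities between them, are considered whenever all the weights involved lie in $\Omega$.

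**Lemma 5.1.** *In a family of constellations satisfying (A1) and (A2), the maps $x,y,z$ vanish on the odd far weights. On $M$ we have*
$$xz=BX,\qquad yz=BY,\qquad z^2=B,\tag{5.1}$$
$$[B,X]=[B,Y]=0,\qquad B[X,Y]=0. \tag{5.2}$$
*Conversely, take an even part satisfying (A1) and (A2), and an $s$-equivariant $B$ which satisfies (5.2) and vanishes outside $\Omega(r-10)$. Then (5.1), extended by equivariance and by zero, defines a constellation.*

*Proof.* For $f\in F_\chi$ with $\chi$ odd, the vector $(xf,yf,zf)$ lies in the kernel of the map in (A2). This proves the first claim.

On $M$, the relations $xz=zx$ and $yz=zy$ are (5.1). On $zM$, they become $XB=BX$ and $YB=BY$. The relation $xy=yx$ is $BXY=BYX$ on $M$. On $zM$ it is $XBY=YBX$, which follows from the others.

Finally, every path of length two contains an arrow starting at an odd weight. So, away from the translates of $\Omega(r+2)$, all relations hold trivially. ∎

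The operators $X$ and $Y$ need not commute on $M$, and this freedom is what we shall use. They do commute on $M/K$, where $K=\ker B$.

Let $J\subset M$ be the span of the images of all compositions $u_k\cdots u_1[X,Y]$ inside $\Omega$, with $k\ge 0$ and $u_i\in\{X,Y\}$. There are finitely many of these, because translations by $X$ and $Y$ form no cycle inside $\Omega$. By (5.2), $J\subset K$. We impose three more conditions.

- **(A4)** On fibres, $J_\chi=K_\chi$ for even $\chi\in\Omega(r+5)$.

By Remark 2.5 this is open, and it makes $K$ and $BM$ subbundles of $M$. Here we use that $B$ vanishes outside $\Omega(r+1)$. Hence the next two conditions are open as well.

- **(A5)** The $\mathbb C[X,Y,B]$-module $N=M/K$ belongs to $\mathfrak N_D$.
- **(A6)** For even $\chi\in\Omega(r+2)$, the first of the following maps is injective and the second is surjective:
$$(X,Y)\colon(M/BM)_\chi\to(M/BM)_{\chi+X}\oplus(M/BM)_{\chi+Y},$$
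$$(X,Y)\colon K_{\chi-X}\oplus K_{\chi-Y}\to K_\chi .$$

**Definition 5.2.** We denote by $\mathfrak U$ the open substack of the stack of $G$-constellations defined by (A1)–(A6).

On $\mathfrak U$ we factor $B=\iota\pi$, with $\pi\colon M\to N$ surjective and $\iota\colon N\to M$ injective of weight $B$. The operator $B_N$ induced on $N$ is $\pi\iota$.

### 5.3. Smoothness

**Proposition 5.3.** *The morphism $\mathfrak U\to\mathfrak N_D$, $F\mapsto N$, is smooth and surjective.*

*Proof.* Let $P\to\mathfrak N_D$ be the smooth cover by the scheme of module structures on the fixed space $N_D$. Fix also the representation $F=\mathbb C[G]$.

STEP 1. Let $P'\to P$ parametrize the $s$-equivariant pairs $(\pi,\iota)$ with $\pi$ surjective, $\iota$ injective and $\pi\iota=B_N$. Once $\pi$ is chosen, $\iota$ varies in an open subset of an affine bundle. So $P'\to P$ is smooth.

It is also surjective. Indeed, an injective $\iota$ exists as soon as $N_\chi\oplus\ker(B_N\colon N_{\chi-B}\to N_\chi)$ embeds in $M_\chi$ for all $\chi$, equivariantly when $s$ fixes $\chi$. This follows from (4.1).

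STEP 2. Let $P''\to P'$ parametrize the even parts with $z$ invertible on $M$ and
$$\pi X=X_N\pi,\qquad X\iota=\iota X_N.\tag{5.3}$$
Equivariance puts no condition on $X$; it only determines $Y=sXs$. The equations (5.3) prescribe $X$ on $\iota N$ and modulo $K=\ker\pi$. The two prescriptions are compatible because $X_N$ commutes with $\pi\iota$. So, on each $M_\chi$, the solutions form a torsor under
$$\mathrm{Hom}\big((M/\iota N)_\chi,\ K_{\chi+X}\big).\tag{5.4}$$
The remaining maps of the even part vary in an open subset of a vector space. Hence $P''\to P'$ is smooth, with non-empty irreducible fibres.

The operator $B=\iota\pi$ satisfies (5.2). By Lemma 5.1, the open subscheme of $P''$ where (A1)–(A6) hold is an $\mathrm{Aut}_G(\mathbb C[G])$-torsor over $\mathfrak U\times_{\mathfrak N_D}P$. This proves smoothness.

STEP 3. For surjectivity, fix a fibre of $P''\to P'$. Since it is irreducible, it is enough to meet each of the finitely many open conditions separately.

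Conditions (A1)–(A3) involve only maps which (5.3) does not constrain. Take a one-dimensional space in each weight, with general scalars as maps $x,y,z$ on the even weights, and induce from $A$ to $G$. The result satisfies (A1). It also satisfies (A2), because in rank one the determinant in (A2) is the difference of two distinct monomials in the scalars.

For (A3), choose in the layer two adjacent far hexagons whose translates under $S_3$ are disjoint. Their holonomies are arbitrary elements of $\mathrm{GL}(6,\mathbb C)$, and a general pair is irreducible.

For (A6), put $\Phi=K/(K\cap\iota N)\subset M/\iota N$. By (4.1),
$$\dim\Phi_\chi=6-d_\chi\ge3 .$$
By (5.4), we may add to the map induced by $X$ on $(M/\iota N)_\chi$ any linear map $\alpha$ with values in $\Phi_{\chi+X}$.

If $s\chi\ne\chi$, we may independently add to $Y$ any map $\alpha'$ with values in $\Phi_{\chi+Y}$. As $3+3\ge6$, we can make $(\alpha,\alpha')$ injective. If $s\chi=\chi$, then $\alpha'=s\alpha s$, and $(\alpha,\alpha')$ is injective as soon as $\alpha$ is injective on both eigenspaces of $s$. These have dimension at most $3$, so this is possible too. Adding a general multiple of $(\alpha,\alpha')$ gives the injectivity in (A6).

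The surjectivity is dual. We may add to $X\colon K_{\chi-X}\to K_\chi$ any map factoring through $\Phi_{\chi-X}$, and the same dimension count applies.

STEP 4. Finally, (A4) follows from (A2) and (A6). Under the identifications given by $z$, condition (A2) at the weight $\chi-x-y+z$ says that
$$[X,Y]\colon M_{\chi-X-Y}\to M_\chi$$
is invertible. Thus $J_\chi=K_\chi=M_\chi$ for even $\chi\in\Omega(r+5)\smallsetminus\Omega(r+2)$.

If $J_\chi\neq K_\chi$ for some $\chi\in\Omega(r+2)$, then by (A6) the same holds for $\chi-X$ or for $\chi-Y$. Repeating this, we leave $\Omega(r+2)$ and reach a contradiction. ∎

## 6. The chamber

For each weight $\chi$, the function $E\mapsto e(\chi)=\dim E_\chi$ is linear on $R(G)$. Choose one far weight in each layer, and write $\chi^*$ for the chosen weight in the layer of $\chi$. Put
$$\bar e(\chi)=e(\chi)-\tfrac12e(\chi^*).$$
We define
$$\theta_0(E)=\sum_{\chi\to\chi'}\big(e(\chi')-e(\chi)\big),$$
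where the sum runs over the arrows which (A1) requires to be invertible, and
$$\theta_1(E)=\sum_{(a,b)\text{ not a slit}}\big(\bar e(a,b;2)-\bar e(a,b;-1)\big),$$
$$\theta_2(E)=\sum_{(a,b)}\Big(\sum_{l=2}^4e(a,b;l)-\sum_{l=-3}^{-1}e(a,b;l)\Big).$$
Here, and in the rest of this section, columns satisfy $|a|,|b|\le R$. All three functions vanish on $\mathbb C[G]$.

**Proposition 6.1.** *There is a chamber $C$ such that every constellation in $\mathfrak U$ is $C$-stable.*

*Proof.* Let $F\in\mathfrak U$ and let $0\ne E\subsetneq F$ be a submodule. We show that the triple $(\theta_0(E),\theta_1(E),\theta_2(E))$ is lexicographically positive.

This is enough, because only finitely many classes in $R(G)$ occur as such $E$. For $k\gg0$, the parameter $k^2\theta_0+k\theta_1+\theta_2$ is then positive on all of them, and so is every nearby generic parameter.

STEP 1. Each term of $\theta_0(E)$ is non-negative. So we may assume $\theta_0(E)=0$, that is, the isomorphisms in (A1) restrict to isomorphisms on $E$. Then $E$ is determined by its even weight spaces, and $E\cap M$ is stable under $X$, $Y$ and $B$.

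By (A3), on the far weights of a given layer, $E$ is either zero or equal to $F$. We call the layer *empty* or *full* accordingly. We claim that, on $\Omega$,
$$E_\chi\subset\iota N\ \text{ in an empty layer},\qquad E_\chi\supset K_\chi\ \text{ in a full layer}.\tag{6.1}$$
Both statements hold at far weights. By (A6), a failure of the first at $\chi\in\Omega(r)$ gives a failure at $\chi+X$ or at $\chi+Y$. A failure of the second gives one at $\chi-X$ or at $\chi-Y$. In either case we eventually reach a far weight, which proves (6.1).

STEP 2. Put $E'=\pi(E\cap M)$ and $E''=\iota^{-1}(E)$. These are submodules of $N$, and $E'\subset E''$ because $BE\subset E$. For a column which is not a slit, we have
$$\bar e(a,b;-1)=\dim E'_{(a,b;-1)},\qquad \bar e(a,b;2)=\dim E''_{(a,b;1)}.\tag{6.2}$$
Indeed, at level $-1$ the space $K$ has dimension $3$ and meets $\iota N$ trivially. At level $2$ the space $\iota N$ has dimension $3$ and $K+\iota N=M$. So (6.2) follows from (6.1), both in empty and in full layers.

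The maps $B_N$ within the sheet are invertible. Therefore
$$\dim E'_{(a,b;-1)}\le\dim E''_{(a,b;-1)}\le \dim E''_{(a,b;0)}\le\dim E''_{(a,b;1)},$$
and $\theta_1(E)\ge0$. We may assume $\theta_1(E)=0$, so that these four numbers have a common value $t(a,b)$.

The maps $X$ and $Y$ from level $-1$ to level $0$ are also invertible. Hence $t$ does not decrease when we move to the right or upwards between adjacent columns which are not slits.

STEP 3. Consider a column on the boundary of $[-R,R]^2$. It contains no box of an arc. So $\iota N$ is zero at its level $-1$, and is contained in $K$ at its level $2$. By (6.1),
$$t=0\ \text{ if }(a,b;-1)\text{ is in an empty layer},\qquad t=3\ \text{ if }(a,b;2)\text{ is in a full layer}.\tag{6.3}$$
The boxes of a fixed level in six consecutive columns of the row $b=-R$ meet all six layers. If there were both a full and an empty layer, we would have $t=3$ in one of the first six columns of this row and $t=0$ in one of the last six. This contradicts Step 2. Thus the layers are either all empty or all full.

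STEP 4. Every column which is not a slit lies on a monotone path from $(-R,-R)$ to $(R,R)$ avoiding the slits.

Suppose that all layers are empty. By (6.3), $t(R,R)=0$, and so $t=0$ everywhere. Every non-zero box of $N$ of level at most $1$ maps injectively into a box of the sheet outside the slits. Hence $E''$ is concentrated in levels $2$ and $3$. By (6.1), $E\cap M=\iota E''$ is then concentrated in levels $3$ and $4$. It is non-zero, so $\theta_2(E)>0$.

Suppose that all layers are full. Then $t(-R,-R)=3$, and so $t=3$ everywhere. The boxes of level $-1$ outside the slits generate $N$ in all levels $\ge0$. By (6.1), $M/(E\cap M)=N/E'$ is therefore concentrated in levels $-3,-2,-1$. It is non-zero, so $\theta_2(E)=-\theta_2(F/E)>0$. ∎

**Theorem 6.2.** *Let $S$ be an affine scheme of finite type over $\mathbb Q$. For every sufficiently large $m$ divisible by $12$, there are a chamber $C$ for $G_m\subset\mathrm{GL}(3,\mathbb C)$, an open subscheme $U\subset\mathcal M_C$ and a smooth surjective morphism $U\to S_{\mathbb C}$.*

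*Proof.* Take $D$ as in Proposition 3.2. By Propositions 4.2 and 5.3, an open substack $\mathfrak U^\circ\subset\mathfrak U$ has a smooth surjective morphism to $S_{\mathbb C}$.

By Proposition 6.1, $\mathfrak U^\circ$ is a $\mathbb G_m$-gerbe over an open subscheme $U$ of some $\mathcal M_C$. The morphism to the scheme $S_{\mathbb C}$ factors through $U$. Since $\mathfrak U^\circ\to U$ is smooth and surjective, so is $U\to S_{\mathbb C}$. ∎

**Example 6.3.** For $S=\operatorname{Spec}\mathbb Q[t]/(t^2)$, the space $\mathcal M_C$ has a generically non-reduced component. If $S$ is an affine curve of positive genus, $\mathcal M_C$ has a component which dominates $S_{\mathbb C}$, and which is therefore not unirational.

## 7. The four-dimensional case

Embed $G=G_m$ in $\mathrm{SL}(4,\mathbb C)$ by $g\mapsto\mathrm{diag}(g,\det g^{-1})$, and let $w$ be the fourth coordinate. Its weight is $-x-y-z$. Let $\mathfrak U'$ be the open substack of $G$-constellations over $\mathbb A^4$ whose underlying $\mathbb C[x,y,z]$-module belongs to $\mathfrak U$.

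**Lemma 7.1.** *The morphism $\mathfrak U'\to\mathfrak U$ is a vector bundle.*

*Proof.* Given a family in $\mathfrak U$, we determine the equivariant maps $w$ which commute with $x,y,z$.

Let $\chi$ be odd and outside the translates of $\Omega(r+1)$. Then $x$ vanishes on $F_\chi$ and is invertible on $F_{\chi+w}$. So $w$ vanishes on $F_\chi$. Given this, all relations starting outside the translates of $\Omega(r+2)$ hold trivially.

On $\Omega$, put $T=z^{-1}w$. The computation of Lemma 5.1 shows that $w$ is determined on odd weights by $wz=BT$, and that the remaining relations are
$$[B,T]=0,\qquad B[T,X]=B[T,Y]=0.\tag{7.1}$$
Hence $T$ induces an endomorphism of the module $N$. Its weight is $-X-Y-2B$, so it lowers the level by $4$.

Now $N$ is generated in levels $-3,-2,-1$, and it vanishes in levels $-7,-6,-5$ modulo $14$. So this endomorphism is zero, that is, $\pi T=0$. It follows that $T\iota\pi=TB=BT=0$, and so $T\iota=0$. Conversely, $\pi T=0$ and $T\iota=0$ imply (7.1).

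Thus $w$ is zero on odd weights. On even weights it is an arbitrary equivariant map which, over $\Omega$, vanishes on $\iota N$ and takes values in $zK$. Since $\iota N$ and $K$ are subbundles, these maps form a vector bundle. ∎

**Theorem 7.2.** *Let $S$ be an affine scheme of finite type over $\mathbb Q$. For every sufficiently large $m$ divisible by $12$, there are a chamber $C$ for $G_m\subset\mathrm{SL}(4,\mathbb C)$, an open subscheme $U\subset\mathcal M_C$ and a smooth surjective morphism $U\to S_{\mathbb C}$.*

*Proof.* A submodule over $\mathbb C[x,y,z,w]$ is in particular a submodule over $\mathbb C[x,y,z]$. So the proof of Proposition 6.1 gives a chamber for which all of $\mathfrak U'$ is stable. By Lemma 7.1, the preimage of $\mathfrak U^\circ$ in $\mathfrak U'$ is smooth and surjective over $S_{\mathbb C}$. We conclude as in Theorem 6.2. ∎

**Corollary 7.3.** *Fix $n$. The spaces $\mathcal M_C$ of the finite subgroups of $\mathrm{GL}(n,\mathbb C)$ satisfy Murphy's law if $n\ge3$, and are all smooth otherwise. Those of the finite subgroups of $\mathrm{SL}(n,\mathbb C)$ satisfy Murphy's law if $n\geq 4$, and are all smooth otherwise.*

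*Proof.* Smoothness is known from [8] for $\mathrm{GL}(2,\mathbb C)$ and from [1, 3] for $\mathrm{SL}(3,\mathbb C)$. Theorems 6.2 and 7.2 give Murphy's law for $\mathrm{GL}(3,\mathbb C)$ and $\mathrm{SL}(4,\mathbb C)$.

An invariant coordinate acts on a stable family by a scalar. So adding a trivial summand to the representation replaces $\mathcal M_C$ by $\mathcal M_C\times\mathbb A^1$. This gives all the other values of $n$. ∎

**Remark 7.4.** The theorems concern the whole scheme $\mathcal M_C$, for a chamber chosen in terms of $S$. They do not describe the singularities of the component containing the free orbits. They also leave open whether Murphy's law holds for the particular chamber of $G$-clusters when $G\subset\mathrm{GL}(3,\mathbb C)$ or $G\subset\mathrm{SL}(4,\mathbb C)$.
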